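\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\xb}{{\bf x}}
\newcommand{\yb}{{\bf y}}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}

\title[Sharp Tails for Subgraph Counts]{Sharp Tails for Poisson U-Statistics:\\ Subgraph Counts in Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Both tails of a subgraph count $N$ in a Poisson random geometric graph are determined up to constant factors in the exponent. The estimates hold uniformly over all intensity measures, finite or not, for which $N$ is almost surely finite. For the upper tail the leading constant is found as well: $\log\P(N\geq\E N+r)$ is identified up to a factor $1+o(1)$ whenever $r$ and $r^2/\V N$ tend to infinity, however the intensity measure and the connection radius vary.

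The results follow from theorems on local Poisson U-statistics, which are proved by applying the Mecke formula to a truncated and exponentially tilted Poisson process.
\end{abstract}

\keywords{Random Graphs, Subgraph Counts, Concentration Inequalities, Large Deviations, Poisson Point Process.}
\subjclass[2020]{Primary 60D05; Secondary 60F10, 05C80}
\maketitle

\section{Introduction}

Random geometric graphs go back to Gilbert \cite{G}, and their classical theory is presented in \cite{P}. We use the following model. Let $S=-S$ be a Borel set with $B(0,\rho)\subseteq S\subseteq B(0,\theta\rho)$, where $\rho>0$ and $\theta\geq1$. Two points $x,y$ of a Poisson process $\eta$ in $\R^d$ are joined by an edge if $x-y\in S$. For a connected graph $H$ on $k\geq2$ vertices, the \emph{subgraph count} $N$ is the number of (not necessarily induced) copies of $H$ in this graph.

Bachmann and Reitzner \cite[Theorem 1.1]{BR}, building on \cite{BP}, proved concentration of $N$ under the sole assumption that $N<\infty$ almost surely. Their bound for $\P(N\geq\E N+r)$ has an exponent of order $\min\{r^2/(\E N)^{2-1/k},r^{1/k}\}$, and their bound for $\P(N\leq\E N-r)$ has exponent $r^2/(2k\V N)$. The aim of this paper is to find the true exponents under the same assumption.

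\begin{thm}\label{main}
Let $\eta$ have a locally finite, non-atomic intensity measure $\mu\neq0$ such that almost surely $N<\infty$. Put $\Lambda=\sup_x\mu(B(x,\rho))$ and
\[
I(r)=\min\left\{\frac{r^2}{\V N},\ r\log\Big(e+\frac r{\E N}\Big),\ r^{1/k}\log\Big(e+\frac{r^{1/k}}{\Lambda}\Big)\right\}.
\]
There are constants $c,C>0$, depending only on $k,d$ and $\theta$, such that
\begin{align*}
e^{-C(1+I(r))}&\leq\P(N\geq\E N+r)\leq e^{-cI(r)}&&(r\geq1),\\
e^{-C(1+\ell^*(r))}&\leq\P(N\leq\E N-r)\leq e^{-\ell^*(r)}&&(0\leq r\leq\E N).
\end{align*}
Here $\ell^*(r)\geq r^2/(2\V N)$ is the Legendre transform of the function \eqref{ell}.
\end{thm}

The three terms in $I$ are the costs of a Gaussian fluctuation, of many scattered extra copies of $H$, and of one large clique. Our second theorem gives the exact cost of the cheapest combination. It uses the Gaussian--Poisson rate $b^*$, the mean-field cost $\Phi$ and the variance $V_1$ of the first chaos of $N$, all defined in Section \ref{s:frame}.

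\begin{thm}\label{main2}
Fix $H,d$ and $\theta$. Let $\mu,\rho,S$ and $r$ vary along a sequence such that $r\to\infty$ and $r^2/\V N\to\infty$, and put $w=r^{1/k}/\Lambda+\V N/r^{2-1/k}$. If $w\to\infty$, then
\begin{multline}\label{mainformula}
-\log\P(N\geq\E N+r)\\
\sim\min_{0\leq s\leq r}\Big\{b^*(r-s)+(|\Aut H|\,s)^{1/k}\log\Big(e+\frac{r^{1/k}}\Lambda\Big)\Big\}.
\end{multline}
If $w$ is bounded, then
\[
-\log\P(N\geq\E N+r)\sim\inf_{0\leq s\leq r}\Big\{\Phi(s)+\frac{(r-s)^2}{2(\V N-V_1)}\Big\}.
\]
\end{thm}

Every sequence has a subsequence of one of these two types. In the usual setting of a bounded density and a vanishing radius only the first type occurs. Then, for example,
\[
-\log\P(N\geq(1+\delta)\E N)\sim\frac dk\big(\delta|\Aut H|\,\E N\big)^{1/k}\log\frac1\rho
\]
as soon as $\E N$ grows faster than $(\log(1/\rho))^{k/(k-1)}$. Corollary \ref{corLD} covers slower growth too.

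Several papers have sharpened \cite{BR}. Bonnet and Gusakova \cite{BG} obtained the optimal order $r^{1/k}\log r$ of the exponent as $r\to\infty$ in a fixed model. Schulte and Th\"ale \cite{ST} proved Bernstein-type bounds and moderate deviation principles by the method of cumulants. Adamczak and Kutek \cite{AK} obtained Gaussian tail bounds in all density regimes, in a growing window of deviations. Lower large deviations of clique counts for homogeneous processes are treated in \cite{HJT}. To our knowledge, estimates that match for all $\mu$ and $r$ were not known.

The closest predecessor of Theorem \ref{main2} is due to Chatterjee and Harel \cite{CH}. They found the leading constant for the number of \emph{edges} on the torus, for $r=\delta\E N$, when $\E N$ and $1/\rho$ grow polynomially in the intensity. For $k=2$ the last display gives their constant. They also describe the shape of the clique in the conditioned graph, which we do not attempt.

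Some of our ideas are borrowed. The competition in \eqref{mainformula}, and the truncation used to prove it, are familiar from Nagaev's work \cite{N} on sums with stretched exponential tails. A similar competition for Erd\H os--R\'enyi graphs is analysed in \cite{HMS}. The bound $e^{-\ell^*(r)}$ is a Poisson version of Janson's inequality \cite{J} and is proved by his argument, so the new part of the lower tail estimate is its converse. Mean-field rates for U-statistics with a fixed kernel are classical \cite{EL}. To make them uniform we use the conditioning technique of \cite{RT}, see also \cite{KS}.

Two limitations should be stated. The upper tail constants in Theorem \ref{main} come from a compactness argument and are not explicit. For the lower tail, and for the upper tail with bounded $r$, we determine only the order of the exponent.

Section \ref{s:frame} fixes the framework. Section \ref{s:gen} states the results for local U-statistics, and Section \ref{s:sub} applies them to subgraph counts. The proofs are in Section \ref{s:proofs}.

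\section{Framework}\label{s:frame}

Let $\eta$ be a Poisson process in $\R^d$ with locally finite, non-atomic intensity measure $\mu\neq0$. Fix $k\geq2$ and $\Theta\geq1$. We consider U-statistics
\[
F=F(\eta)=\frac1{k!}\sum_{\xb\in\eta^k_{\neq}}J(\xb),
\]
where the sum runs over $k$-tuples of distinct points. The kernel $J:(\R^d)^k\to[0,1]$ is symmetric and measurable, and for some $\rho>0$,
\begin{itemize}
\item[(J1)] $J(\xb)=1$ if $\diam(\xb)\leq\rho$,
\item[(J2)] $J(\xb)=0$ if $\diam(\xb)>\Theta\rho$.
\end{itemize}
We always assume that $F<\infty$ almost surely. Then $M=\E F$, $V=\V F$ and $\Lambda=\sup_x\mu(B(x,\rho))$ are finite, see \eqref{orders}. For $1\leq n\leq k$ let
\[
g_n(\yb)=\frac1{(k-n)!}\int J(\yb,\xb)\,\mu^{k-n}(d\xb),\qquad V_n=\frac1{n!}\int g_n^2\,d\mu^n.
\]
By \cite[Lemma 3.5]{RS}, $V=V_1+\dots+V_k$. We write $V'=V-V_k$.

For a finite tuple $\yb$ put $D_\yb F=F(\eta\cup\yb)-F(\eta)$. For $k$-tuples $\xb$ define
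\[
\mm(d\xb)=\frac1{k!}J(\xb)\,\mu^k(d\xb),\qquad
\Delta(\xb)=\E D_\xb F=\sum_{\emptyset\neq P\subseteq\{1,\dots,k\}}g_{|P|}(\xb_P).
\]
The measure $\mm$ has total mass $M$, and $\int\Delta\,d\mm=V$. For $\sigma,\tau\geq0$ set
\begin{align}
\ell(\sigma)&=\int\frac{e^{-\sigma\Delta}-1+\sigma\Delta}{\Delta}\,d\mm\ \leq\ \frac{\sigma^2V}2,\label{ell}\\
b(\tau)&=\frac1{k!}\int(e^{\tau J}-1-\tau J)\,d\mu^k+\frac{\tau^2V'}2.\label{b}
\end{align}
A star denotes the Legendre transform, so that $b^*(u)=\sup_{\tau\geq0}(\tau u-b(\tau))$.

Let $\phi(x)=x\log x-x+1$. For a measure $\nu=h\mu$ put
\[
\Ent(\nu)=\int\phi(h)\,d\mu,\qquad F[\nu]=\frac1{k!}\int J\,d\nu^k,
\]
and let $\Phi(s)=\inf\{\Ent(\nu):F[\nu]\geq M+s\}$. Passing from $h$ to $\max(h,1)$ shows that only measures $\nu\geq\mu$ need to be considered.

The letters $c,C$ denote positive constants that depend only on $k,d,\Theta$, and $x\asymp y$ means $cy\leq x\leq Cy$. In statements about sequences, the constants implied by $O$ and $\asymp$ may also depend on the sequence.

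\section{General Results}\label{s:gen}

We start with the lower tail.

\begin{thm}\label{lower}
For $0\leq r\leq M$,
\[
e^{-C(1+\ell^*(r))}\leq\P(F\leq M-r)\leq e^{-\ell^*(r)}\leq e^{-r^2/(2V)}.
\]
\end{thm}

For the upper tail we write $z=r^{1/k}$, $L=\log(e+z/\Lambda)$ and
\begin{align*}
I=I(r)&=\min\{r^2/V,\ r\log(e+r/M),\ zL\},\\
\Psi&=\min_{0\leq s\leq r}\big\{b^*(r-s)+(k!\,s)^{1/k}L\big\},\\
\Psi_*&=\inf_{0\leq s\leq r}\Big\{\Phi(s)+\frac{(r-s)^2}{2(V-V_1)}\Big\}.
\end{align*}

\begin{thm}\label{sharp}
Let $\mu,\rho,J$ and $r$ vary along a sequence with $r\to\infty$ and $r^2/V\to\infty$. Put $w=z/\Lambda+V/z^{2k-1}$.
\begin{enumerate}
\item[(i)] If $w\to\infty$, then $-\log\P(F\geq M+r)\sim\Psi\asymp I$.
\item[(ii)] If $w$ is bounded, then $-\log\P(F\geq M+r)\sim\Psi_*\asymp I$.
\end{enumerate}
\end{thm}

Since the sequence is arbitrary, Theorem \ref{sharp} has a non-asymptotic consequence.

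\begin{thm}\label{upper}
For all $r>0$ we have $\P(F\geq M+r)\leq e^{-cI(r)}$. For $r\geq1$ we also have $\P(F\geq M+r)\geq e^{-C(1+I(r))}$.
\end{thm}

Bounds around a median $\M F$ follow at once. Indeed $|\M F-M|\leq\sqrt V$, and treating the cases $r\geq2\sqrt V$ and $r<2\sqrt V$ separately gives, for all $r>0$,
\[
\P(F>\M F+r)\leq e^{-cI(r)},\qquad\P(F<\M F-r)\leq e^{-r^2/(8V)}.
\]

\section{Subgraph Counts in Random Geometric Graphs}\label{s:sub}

\subsection{Tail Estimates for Subgraph Counts}
Let $n_H(\xb)$ be the number of copies of $H$ with vertex set $\xb$. Its maximal value is $a_H=k!/|\Aut H|$. The kernel $J=n_H/a_H$ satisfies (J1) and (J2) with $\Theta=(k-1)\theta$, and $N=a_HF$.

In Theorems \ref{main} and \ref{main2}, the quantities $\ell,b,\Phi,V_1$ are formed with the kernel $n_H$ itself. The values of $\ell^*,b^*$ and $\Phi$ do not change when kernel and argument are multiplied by the same factor. Under multiplication by $a_H$, the function $I$ changes by a bounded factor and $L$ by a bounded amount. A bounded change of $L$ does not affect Theorem \ref{sharp}(i), because its proof shows that, along subsequences, either $L\to\infty$ or $\Psi\sim b^*(r)=o(z)$. Hence Theorems \ref{main} and \ref{main2} follow from Section \ref{s:gen}.

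\subsection{Asymptotic Behaviour of Subgraph Counts}
For $t\in\mathbb N$ let $\eta_t$ have intensity measure $tf(x)\,dx$, where $f\geq0$ is bounded and $0<\int f^k\,dx<\infty$. Let $N_t$ be the subgraph count for the connection set $\rho_tS$, where $B(0,1)\subseteq S\subseteq B(0,\theta)$ and $\rho_t\to0$ at an arbitrary rate. Let $b_0$ be the function \eqref{b} for $N_t$ with the term $\tau^2V'/2$ deleted. It is the cumulant generating function of a centred compound Poisson variable.

\begin{cor}\label{corLD}
Formula \eqref{mainformula} holds for $N_t$ whenever $r_t\to\infty$ and $r_t^2/\V N_t\to\infty$. If $\E N_t\to\infty$ and $\delta>0$ is fixed, then
\begin{multline*}
-\log\P(N_t\geq(1+\delta)\E N_t)\\
\sim\min_{0\leq x\leq\delta}\Big\{b_0^*\big((\delta-x)\E N_t\big)+\frac dk\big(x|\Aut H|\,\E N_t\big)^{1/k}\log\frac1{\rho_t}\Big\}.
\end{multline*}
If moreover $(\E N_t)^{1-1/k}/\log(1/\rho_t)\to\infty$, one may take $x=\delta$.
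\end{cor}

For a complete graph $H$, the first term in the minimum equals $\phi(1+\delta-x)\E N_t$.

The strong law in \cite{BR} requires polynomial growth of $\E N_t$. This can now be relaxed.

\begin{cor}\label{corSL}
If $\E N_t/\log t\to\infty$, then $N_t/\E N_t\to1$ almost surely.
\end{cor}

\section{Proofs}\label{s:proofs}

\subsection*{Preliminaries}
Tile $\R^d$ by half-open cubes $Q_i$ of diameter $\rho$, called \emph{cells}. Write $i\sim j$ if $Q_i$ and $Q_j$ are at distance at most $3\Theta\rho$. Let $\chi$ be the number of such \emph{neighbours} of a cell, the cell itself included. Put
\begin{gather*}
Z_i=\eta(Q_i),\qquad\lambda_i=\mu(Q_i),\qquad\beta_i=1+\lambda_i^{k-1},\\
Y_i=\sum_{j\sim i}Z_j,\qquad\gamma_i=\sum_{j\sim i}\lambda_j.
\end{gather*}
As $F\geq\sum_i\binom{Z_i}k$, the Borel--Cantelli lemma gives $\sum_i\P(Z_i\geq k)<\infty$, and so $\sum_i\lambda_i^k<\infty$. Using (J1) on single cells and (J2) on their neighbourhoods, we get
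\begin{equation}\label{orders}
\begin{gathered}
\Lambda/\chi\leq\max_i\lambda_i\leq\Lambda,\qquad M\asymp\sum_i\lambda_i^k,\\
V_n\asymp\sum_i\lambda_i^{2k-n},\qquad V\asymp\sum_i\lambda_i^k\beta_i.
\end{gathered}
\end{equation}
In particular $M\leq CV$ and $\Lambda^{2k-1}\leq CV$.

Call a tuple \emph{near $i$} if it has at most $2k$ points, all within distance $2\Theta\rho$ of $Q_i$. For such a tuple $\yb$,
\begin{equation}\label{near}
D_\yb F\leq4^k\sum_{j=0}^{k-1}\binom{Y_i}j,\qquad\E D_\yb F\leq C(1+\gamma_i^{k-1})\leq C\max_{j\sim i}\beta_j.
\end{equation}
Conversely, $\Delta\geq c\beta_i$ on $Q_i^k$. If $W$ is a union of cells, a subscript $W$ means that $\eta$ and $\mu$ are restricted to $W$.

\smallskip
\emph{Tilting.} For an integer $T>2k$, or for $T=\infty$, let $A$ be the event that $Z_i\leq T$ for all $i$. For real $\tau$, with $\tau\leq0$ if $T=\infty$, put $\psi(\tau)=\log\E[e^{\tau F}\mid A]$. Let $\P_\tau$ have density $e^{\tau F-\psi(\tau)}$ with respect to $\P(\,\cdot\mid A)$.

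The function $\psi$ is finite. Indeed, if $T<\infty$, then on $A$ the variable $F$ is at most a multiple of $\sum_i\ind\{Y_i\geq k\}$. This sum splits into finitely many sums of independent indicators with summable means.

The event $A$ is decreasing, so the multivariate Mecke formula \cite[Theorem 4.4]{LP} gives, for measurable $h\geq0$,
\[
\E_\tau\sum_{\yb\in\eta^n_{\neq}}h(\yb,\eta\setminus\yb)=\int\E_\tau\big[h(\yb,\eta)e^{\tau D_\yb F}\ind_A(\eta\cup\yb)\big]\,\mu^n(d\yb).
\]
Thus $\P_\tau$ has correlation functions $\varrho_\tau(\yb)=\E_\tau[e^{\tau D_\yb F}\ind_A(\eta\cup\yb)]$, and
\begin{equation}\label{id1}
\psi'(\tau)=\E_\tau F=\int\varrho_\tau\,d\mm.
\end{equation}
For a $k$-tuple $\xb$ let $R_\xb=D_\xb F-J(\xb)$. Define a measure on tuples of length $1,\dots,k-1$ by
\[
\mm_\xb(d\yb)=\sum_{\emptyset\neq P\subsetneq\{1,\dots,k\}}\frac{J(\xb_P,\yb)}{(k-|P|)!}\,\mu^{k-|P|}(d\yb).
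\]
Its mass is $\E R_\xb$, and $\int\E R_\xb\,\mm(d\xb)=V'$. Apply the Mecke formula to the sum $R_\xb$. Since $D_\xb F(\eta\cup\yb)+D_\yb F(\eta)=D_{(\xb,\yb)}F(\eta)$, we obtain
\begin{align}
\E_\tau\big[R_\xb e^{\tau D_\xb F}\ind_A(\eta\cup\xb)\big]&=\int\varrho_\tau(\xb,\yb)\,\mm_\xb(d\yb),\label{id2}\\
\E_\tau\big[R_\xb\ind_A(\eta\cup\xb)\big]&\geq\int\P_\tau(\eta\cup\xb\cup\yb\in A)\,\mm_\xb(d\yb)\quad(\tau\geq0).\label{id3}
\end{align}
If $J(\xb)>0$, then $\xb$ and all tuples $(\xb,\yb)$ that contribute here are near the cell of any point of $\xb$.

\subsection*{Proof of Theorem \ref{lower}}

\emph{Upper bound.} Take $T=\infty$ and $\sigma\geq0$. Then $\varrho_{-\sigma}\leq1$, so that $\E_{-\sigma}D_\yb F\leq\E D_\yb F$. By Jensen's inequality,
\begin{equation}\label{jensen}
\varrho_{-\sigma}(\yb)\geq\exp(-\sigma\E D_\yb F).
\end{equation}
Now \eqref{id1} gives $M-\psi'(-\sigma)\leq\int(1-e^{-\sigma\Delta})\,d\mm=\ell'(\sigma)$. Therefore
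\begin{equation}\label{janson}
\log\E e^{-\sigma(F-M)}\leq\ell(\sigma)\leq\sigma^2V/2,
\end{equation}
and Chernoff's bound applies. Condition (J1) played no role here beyond ensuring $\sum_i\lambda_i^k<\infty$.

\smallskip
\emph{Lower bound.} Let $G(\sigma)=\sigma\ell'(\sigma)-\ell(\sigma)=\ell^*(\ell'(\sigma))$. Then $G(\sigma)\geq c\int\min(\Delta^{-1},\sigma^2\Delta)\,d\mm$. We claim that
\begin{equation}\label{Gbound}
G(\sigma)\geq c\sum_iw_i,\qquad\text{where }w_i=\lambda_i^k\min(\beta_i^{-1},\sigma^2\beta_i).
\end{equation}
If $\lambda_j\leq2\chi\lambda_i$ for all $j\sim i$, then $\Delta\asymp\beta_i$ on $Q_i^k$, so $Q_i^k$ contributes at least $cw_i$ to the integral. Every other cell has a neighbour $j$ with $w_i\leq w_j/(2\chi)$, because $w_i/\lambda_i$ is a non-decreasing function of $\lambda_i$. These other cells therefore carry at most half of $\sum_iw_i$, which proves \eqref{Gbound}.

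Choose $\sigma_0\in[0,\infty]$ with $\ell'(\sigma_0)=r$. Then choose $\sigma$ with $G(\sigma)=G(\sigma_0)+1$, or put $\sigma=\infty$ if there is no such value. In both cases $G(\sigma)\leq\ell^*(r)+1$. Let $K$ be a large constant depending only on $k,d,\Theta$.

Suppose first that $K\sigma\geq1/2$. Harris' inequality for the independent variables $Z_j$, together with \eqref{Gbound}, gives
\[
\P(F=0)\geq\prod_i\P(Y_i<k)\geq\exp\Big(-C\sum_i\min(\lambda_i,\lambda_i^k)\Big)\geq e^{-CK^2G(\sigma)}.
\]
This proves the bound in this case.

Suppose now that $K\sigma<1/2$. Since $G'(v)=v\ell''(v)$, we have $\ell'(\sigma)\geq r+1/\sigma$. Let $\Sc_0=\{i:K\sigma\beta_i>1\}$. Let $\Sc_1$ be the set of neighbours of cells in $\Sc_0$, and $\Sc_2$ the set of neighbours of cells in $\Sc_1$. Let $U$ be the union of the cells in $\Sc_2$ and let $W=U^c$. Cells in $\Sc_0$ have $\lambda_i>1$ and carry more mass than any cell outside $\Sc_0$. So \eqref{orders} and \eqref{Gbound} give
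\begin{equation}\label{cost}
\mu(U)\leq C\sum_{i\in\Sc_0}\lambda_i\leq CK^2G(\sigma),\qquad\sigma^2V_W\leq CG(\sigma).
\end{equation}

Next we estimate $\ell'(\sigma)=\int(1-e^{-\sigma\Delta})\,d\mm$. By \eqref{near}, the integral over $W^k$ is at most $C\sigma\sum_{j\notin\Sc_1}\lambda_j^k\beta_j$. For $j\in\Sc_2\setminus\Sc_1$ we have $\sigma\Delta\leq C/K\leq1$ on $Q_j^k$. Hence the integral over the complement of $W^k$ is at most
\[
M-M_W-\sum_{j\in\Sc_2\setminus\Sc_1}\frac{\lambda_j^k}{e\,k!}\leq M-M_W-cK\sigma\sum_{j\in\Sc_2\setminus\Sc_1}\lambda_j^k\beta_j.
\]
For large $K$ we conclude, with $C_1$ independent of $K$, that
\begin{equation}\label{target}
r+1/\sigma\leq\ell'(\sigma)\leq M-M_W+C_1\sigma V_W.
\end{equation}

Finally we tilt $F_W$ with a parameter $-v$, where $0\leq v\leq K\sigma$. All cells of $W$ satisfy $v\beta_i\leq1$. By \eqref{near} and \eqref{jensen}, the correlation functions in \eqref{id1} and \eqref{id2} are at least a constant $c$ independent of $K$. Since $1-e^{-x}\geq xe^{-x}$, these two identities yield $M_W-\psi_W'(-v)\geq cvV_W$.

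Thus $X=e^{-K\sigma(F_W-M_W)}$ satisfies $\E X\geq\exp(cK^2\sigma^2V_W/2)$. By \eqref{janson}, $\E X^2\leq\exp(2K^2\sigma^2V_W)$. The Paley--Zygmund inequality shows that $X\geq\E X/2$ with probability at least $\frac14\exp(-2K^2\sigma^2V_W)$. On this event, for large $K$,
\[
M_W-F_W\geq\frac{cK\sigma V_W}2-\frac{\log2}{K\sigma}\geq C_1\sigma V_W-\frac1\sigma.
\]
If the independent event $\eta(U)=0$ occurs too, then $F=F_W\leq M-r$ by \eqref{target}. Now \eqref{cost} completes the proof.\qed

\subsection*{Proof of Theorem \ref{sharp}(i)}
We first collect some properties of $b$. The derivative $b'(\tau)=\int(e^{\tau J}-1)\,d\mm+\tau V'$ is convex and vanishes at $0$, and $b(\tau)/\tau^2$ is non-decreasing. It follows that
\begin{equation}\label{bprop}
\begin{gathered}
\tau V\leq b'(\tau)\leq(e^\tau-1)V,\qquad b(\tau)\leq\tau b'(\tau)/2,\\
b''\leq V+b',\qquad b^*(au)\leq a^2b^*(u)\quad(a\geq1).
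\end{gathered}
\end{equation}
In particular $b^*(u)\leq u^2/(2V)$, with asymptotic equality if $u=o(V)$. Moreover,
\[
cM(e^\tau-1-\tau)\leq b(\tau)\leq M(e^\tau-1-\tau)+\tau^2V/2.
\]
The Legendre transform of a sum is the infimal convolution of the transforms. Hence $b^*(u)\asymp\min\{u^2/V,\,u\log(e+u/M)\}$, and so $\Psi\asymp I$. Under the hypotheses of the theorem, $I\to\infty$.

The following lemma is the main tool. It does not use (J1).

\begin{lem}\label{key}
There is a constant $C_0$ with the following property. For $T<\infty$ and $\tau\geq0$, put $n=T-2k$ and
\[
\kappa=e^{C_0\tau T^{k-1}},\qquad\omega=e^{C_0\kappa(\kappa-1)\Lambda/T},\qquad p=2k(e\kappa\Lambda/n)^n.
\]
Then
\[
(1-p)(M+b'(\tau))\leq\psi'(\tau)\leq M+b'(\tau)+(e^{C_0\tau}\omega-1)\tau V'.
\]
\end{lem}

\begin{proof}
By \eqref{near} we can choose $C_0\geq\chi$ such that, on $A$, every tuple $\yb$ near $i$ satisfies both $D_\yb F\leq C_0T^{k-1}$ and $D_\yb F\leq C_0(1+Y_iT^{k-2})$.

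Adding points one at a time, the first bound gives $\varrho_\tau\leq\kappa^j$ on all $j$-tuples. So $\E_\tau\binom{\eta(Q)}j\leq(\kappa\mu(Q))^j/j!$ for every Borel set $Q$. This has two consequences. First, $\E_\tau a^{Y_i}\leq\exp((a-1)\kappa\gamma_i)$ for $a\geq1$. Second, $\P_\tau(\eta\cup\yb\notin A)\leq p$ for every $\yb$ with at most $2k$ points, since on that event one of the cells of $\yb$ contains at least $n$ points of $\eta$.

Take $a=\kappa^{1/T}\leq1+(\kappa-1)/T$. The second bound on $D_\yb F$ then gives, for $\yb$ near $i$,
\[
\varrho_\tau(\yb)\leq e^{C_0\tau}\E_\tau a^{Y_i}\leq e^{C_0\tau}\omega.
\]
Now insert
\[
e^{\tau J(\xb)}+\tau R_\xb\leq e^{\tau D_\xb F}\leq e^{\tau J(\xb)}+\tau R_\xb e^{\tau D_\xb F}
\]
into \eqref{id1}, and apply \eqref{id3} and \eqref{id2}. The lemma follows because $M+b'(\tau)=\int e^{\tau J}d\mm+\tau V'$.
\end{proof}

From now on $r\to\infty$ and $r^2/V\to\infty$, so that eventually $M\leq r^2$. Let $Z_*=\sum_iZ_i\ind\{Z_i>T\}$ be the number of points in overfull cells.

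\begin{lem}\label{heavy}
Let $T\geq\max(e^2\Lambda,z^{1/2})$ and $q=T/(e\Lambda)$. Eventually, for all $y\geq0$,
\[
\P(Z_*\geq y)\leq2q^{-(1-T^{-1/2})y}.
\]
In particular $\P(A^c)\leq2e^{-T/2}$.
\end{lem}

\begin{proof}
Put $\delta=T^{-1/2}$. For $j>T$ we have $\sum_i\lambda_i^j\leq CM\Lambda^{j-k}$ and $(q\Lambda)^j\leq j!$. Also $\Lambda^{-1}\leq q$ and $q\geq e$. By independence,
\[
\log\E q^{(1-\delta)Z_*}\leq\sum_i\sum_{j>T}\frac{(q^{1-\delta}\lambda_i)^j}{j!}\leq CMq^k\sum_{j>T}q^{-\delta j}\leq Cr^2\sqrt T\,q^{k-\sqrt T}.
\]
This tends to $0$ because $r\leq T^{2k}$. Now apply Markov's inequality.
\end{proof}

Assume $w\to\infty$. Passing to subsequences, it suffices to treat two cases. In each we choose $T$ so that Lemma \ref{heavy} applies.
\begin{itemize}
\item[(I)] $z/\Lambda\to\infty$. Take $T=\lceil z/\sqrt{\min(z,L)}\,\rceil$. Then $T=o(z)$ and $\log(T/\Lambda)\sim L\to\infty$.
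\item[(II)] $z=O(\Lambda)$ and $V/z^{2k-1}\to\infty$. Take $T=\lceil e^2\Lambda\rceil$. Here $I\leq r^2/V=o(z)$.
\end{itemize}

\begin{lem}\label{bulk}
Assume (I) or (II), and let $u\asymp r$. For every fixed $K$,
\[
-\log\P(F\geq M+u\mid A)\geq\min(b^*(u),KI)-o(I).
\]
If $b^*(u)=O(I)$, then the left side equals $b^*(u)+o(I)$.
\end{lem}

\begin{proof}
We first show that, uniformly for $0\leq\tau=O(I/r)$,
\begin{equation}\label{deriv}
\psi'(\tau)=M+(1+o(1))b'(\tau)+o(r).
\end{equation}
In case (I), $\tau=O(z^{1-k}L)$. Hence $\tau=o(L)$, $\kappa=e^{o(L)}$ and $\kappa^2\Lambda/T\to0$. In case (II), $\Lambda\to\infty$, and $\Lambda^{2k-1}\leq CV$ gives
\[
\tau\Lambda^{k-1}=O(r\Lambda^{k-1}/V)=O\big((z^{2k-1}/V)^{k/(2k-1)}\big)\to0.
\]
Hence $\kappa\to1$. In both cases $\omega\to1$ and eventually $p\leq2k\,2^{-n}$. So $p\to0$ and $pM\leq pr^2\to0$.

By Lemma \ref{key} and $b'(\tau)\geq\tau V$, it remains to check that $(e^{C_0\tau}\omega-1)V'=o(V)$. This is clear if $I/r\to0$, because then $\tau\to0$. Along a subsequence on which $I/r$ is bounded below, we are in case (I) and $z^{k-1}=O(L)$. Then $\Lambda=e^{-(1+o(1))L}$, and $V'\leq C\Lambda V$ by \eqref{orders}. Since $\tau=o(L)$, this proves \eqref{deriv}.

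Integrating \eqref{deriv} gives $\psi(\tau)=\tau M+b(\tau)+o(I)$, provided that also $b'(\tau)=O(r)$. For the first claim, use Chernoff's bound with $\tau$ equal to the smaller of $2KI/u$ and the solution of $b'(\tau)=u$. If it is the former, then $\tau u-b(\tau)\geq\tau u/2=KI$ by \eqref{bprop}. If it is the latter, then $\tau u-b(\tau)=b^*(u)$.

For the second claim fix $\epsilon\in(0,1/4)$, and define $\tau_j$ by $b'(\tau_j)=(1+j\epsilon)u$ for $j=1,2,3$. By \eqref{bprop},
\[
\tau_3u\leq2b^*(2u)=O(I),\qquad(\tau_{j+1}-\tau_j)u\geq\frac{\epsilon u^2}{V+2u}\to\infty.
\]
Chernoff's bound under $\P_{\tau_2}$, the convexity of $\psi$ and \eqref{deriv} give
\begin{align*}
\P_{\tau_2}(F>M+(1+4\epsilon)u)&\leq e^{-(\tau_3-\tau_2)(\epsilon-o(1))u}\to0,\\
\P_{\tau_2}(F<M+u)&\leq e^{-(\tau_2-\tau_1)(\epsilon-o(1))u}\to0.
\end{align*}
Undoing the tilt, we obtain
\begin{align*}
-\log\P(F\geq M+u\mid A)&\leq\tau_2(M+(1+4\epsilon)u)-\psi(\tau_2)+o(1)\\
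&=b^*((1+2\epsilon)u)+2\epsilon\tau_2u+o(I).
\end{align*}
By \eqref{bprop} this is at most $b^*(u)+O(\epsilon I)+o(I)$. Let $\epsilon\to0$.
\end{proof}

\emph{Case (II).} Since $b^*(r)=o(z)$, a minimiser $s$ in $\Psi$ is $o(r)$. So $\Psi\sim b^*(r)$ by \eqref{bprop}. Also $\P(A^c)\leq2e^{-\Lambda}$ and $I=o(\Lambda)$. The claim follows from Lemma \ref{bulk}.

\smallskip
\emph{Case (I), upper bound on the probability.} Let $\eta^\circ$ be the restriction of $\eta$ to the cells with $Z_i\leq T$. Given the overfull cells and their contents, $\eta^\circ$ is distributed as the restriction to the remaining cells of a sample from $\P(\,\cdot\mid A)$. Therefore
\[
\P(F(\eta^\circ)\geq v\mid Z_*)\leq\P(F\geq v\mid A)\qquad\text{for all }v.
\]
Suppose that $Z_*^k/k!\leq r$. Then $O(Tz^{k-1})=o(r)$ of the $k$-sets with $J>0$ meet both $\eta^\circ$ and $\eta\setminus\eta^\circ$. Hence
\[
F\leq F(\eta^\circ)+Z_*^k/k!+o(r).
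\]

Fix $n\geq3$, and put $s_j=jr/n$ and $u_j=(n-2-j)r/n$. Eventually, the event $F\geq M+r$ implies that for some $j\in\{0,\dots,n-2\}$,
\[
Z_*^k/k!\geq s_j\quad\text{and}\quad F(\eta^\circ)\geq M+u_j,
\]
where the second condition is omitted if $u_j=0$. By Lemmas \ref{heavy} and \ref{bulk}, this event has probability at most
\[
2\exp\big(-(1-o(1))(k!\,s_j)^{1/k}L-\min(b^*(u_j),KI)+o(I)\big).
\]
Choose $K$ with $KI\geq\Psi$. Scaling $s_j$ and $u_j$ by $n/(n-2)$ and using \eqref{bprop} shows that
\[
(k!\,s_j)^{1/k}L+b^*(u_j)\geq(1-2/n)^2\Psi.
\]
Sum over $j$ and then let $n\to\infty$. This gives $-\log\P(F\geq M+r)\geq(1-o(1))\Psi$.

\smallskip
\emph{Case (I), lower bound on the probability.} Let $s$ be a minimiser in $\Psi$ and let $u=r-s$. We may assume that $s/r$ converges. If the limit is $0$, then $\Psi\sim b^*(r)$, and we conclude by Lemma \ref{bulk} and $\P(A)\to1$.

If the limit lies in $(0,1)$, the same lemma gives
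\[
\P(\{F\geq M+u\}\cap A)\geq e^{-b^*(u)-o(I)}.
\]
If the limit is $1$, replace $u$ by $-2\sqrt V$ and $s$ by $r+2\sqrt V$. This changes $s$ by a factor $1+o(1)$, and by Chebyshev's inequality the last probability is now eventually at least $1/2$.

In both situations we plant a clique. Let $n=\lceil(k!\,s)^{1/k}\rceil+k$, so that $\binom nk\geq s$. Choose a cell with $\lambda_i\geq\Lambda/\chi$. Adding $n$ points to $Q_i$ increases $F$ by at least $s$. By the Mecke formula,
\begin{align*}
2^{n+T}\P(F\geq M+r)&\geq\E\Big[\binom{Z_i}n\ind\{F\geq M+r,\ Z_i\leq n+T\}\Big]\\
&\geq\frac{\lambda_i^n}{n!}\,\P(\{F\geq M+u\}\cap A).
\end{align*}
Since $n\asymp z$ and $L\to\infty$, we have
\[
\log(2^{n+T}n!/\lambda_i^n)\leq(1+o(1))(k!\,s)^{1/k}L.
\]
Thus $-\log\P(F\geq M+r)\leq(1+o(1))\Psi$.\qed

\subsection*{Proof of Theorem \ref{sharp}(ii)}
We need a mean-field estimate that is uniform in the kernel and in the measure. Write $\KL$ for relative entropy.

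\begin{lem}\label{pin}
Let $X_1,\dots,X_n$ be independent with law $\pi$, and let $\bar J$ be the average of $J$ over their $k$-subsets. Suppose that $p=\P(\bar J\geq v)\geq\exp(-n^{5/4})$. If $n\geq n_0(k)$, then there is a probability measure $\pi'$ with
\[
\int J\,d(\pi')^k\geq v-Cn^{-1/16},\qquad n\KL(\pi'|\pi)\leq(1+Cn^{-1/16})\log(1/p).
\]
\end{lem}

\begin{proof}
Work under the conditional law given $\bar J\geq v$, which is exchangeable. Let $\pi_j$ and $\Pi_j$ be the conditional laws of $X_{j+1}$ and of $(X_{j+1},\dots,X_{j+k})$ given $X_1,\dots,X_j$. Put $h_j=\E\KL(\pi_j|\pi)$.

The chain rule gives $\sum_{j<n}h_j=\log(1/p)$. By exchangeability and convexity, $h_j$ is non-decreasing. So $h_j\leq\log(1/p)/(n-j)$. By the pigeonhole principle there is $j\leq k\sqrt n$ with $h_{j+k}-h_j\leq Cn^{-1/4}$. For this $j$,
\[
\E\KL(\Pi_j|\pi_j^k)=\sum_{i=0}^{k-1}(h_{j+i}-h_j)\leq Cn^{-1/4}.
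\]
By the inequalities of Pinsker and Markov, $\int J\,d\pi_j^k\geq\int J\,d\Pi_j-n^{-1/16}$ on an event of probability at least $1-Cn^{-1/16}$.

The integral $\int J\,d\Pi_j$ is the conditional mean of the average of $J$ over the $k$-subsets of $X_{j+1},\dots,X_n$. It is therefore at least $v-kj/n$. Finally, the event above contains an outcome with $\KL(\pi_j|\pi)\leq h_j/(1-Cn^{-1/16})$. Take $\pi'=\pi_j$ at that outcome.
\end{proof}

Now let $w$ be bounded. Since $\Lambda^{2k-1}\leq CV$, we have
\[
r\asymp\Lambda^k,\qquad V\asymp\Lambda^{2k-1},\qquad I\asymp\Lambda\to\infty.
\]
We record three facts about the entropy.

First, $\Phi(as)\leq a^2\Phi(s)$ for $a\geq1$. To see this, replace $\mu+\xi$ by $\mu+a\xi$ and use $\phi(1+ax)\leq a^2\phi(1+x)$ for $x\geq0$.

Second, $\Phi(s)=O(\Lambda)$ for $s=O(r)$, as one sees by multiplying $\mu$ by a constant on a heaviest cell.

Third, let $\nu\geq\mu$ and $\nu_i=\nu(Q_i)$. Jensen's inequality gives
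\begin{equation}\label{entcells}
\sum_i\frac{(\nu_i-\lambda_i)^2}{2\nu_i}\leq\sum_i\lambda_i\phi(\nu_i/\lambda_i)\leq\Ent(\nu).
\end{equation}
If $\Ent(\nu)=O(\Lambda)$, it follows that $\nu_i=O(\Lambda)$ uniformly in $i$, and that $\nu_i=o(\Lambda)$ uniformly over cells with $\lambda_i=o(\Lambda)$.

\smallskip
\emph{Step 1: a crude bound.} Let $0\leq\tilde J\leq J$ be a kernel, with U-statistic $\tilde F$, mean $\tilde M$ and variance $\tilde V$. Fix $K\geq e^2$, and take $T=\lceil K\Lambda\rceil$ and $0\leq\tau\leq K\Lambda^{1-k}$. Then $\kappa$ and $\omega$ are bounded in terms of $K$. Lemma \ref{key}, applied to $\tilde J$, gives $\psi'(\tau)\leq\tilde M+C_K\tau\tilde V$. With Lemma \ref{heavy},
\begin{equation}\label{crude}
\P(\tilde F\geq\tilde M+u)\leq\exp(-\tau u+C_K\tau^2\tilde V)+2e^{-K\Lambda/2}.
\end{equation}
Take $\tilde J=J$ and let $\tau$ be a small multiple of $\Lambda^{1-k}$. We see that $-\log\P(F\geq M+r)$ is at least a positive multiple of $\Lambda$. Since $\Psi_*\leq\Phi(r)=O(\Lambda)$, it remains to prove that
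\[
-\log\P(F\geq M+r)=\Psi_*+o(\Lambda).
\]

\smallskip
\emph{Step 2: separating the dense cells.} Put $a_i=\gamma_i/\Lambda$ and $\zeta(\epsilon)=\epsilon\sum_{a_i>\epsilon}a_i^{2k-2}$. Then
\[
\int_0^\infty\zeta(\epsilon)\,\frac{d\epsilon}\epsilon=\sum_ia_i^{2k-1}=O(1).
\]
So we can choose $\epsilon\in[(\log\Lambda)^{-2},(\log\Lambda)^{-1}]$ with $\zeta(\epsilon)\to0$.

Let $U$ be the union of the cells with $\lambda_i>\epsilon\Lambda$, and let $W=U^c$. The set $U$ contains a heaviest cell and consists of $O(\epsilon^{1-2k})=\Lambda^{o(1)}$ cells. Write
\[
F=F_U+F_W+F_\times,
\]
where $F_\times$ collects the tuples that meet both $U$ and $W$. Such a tuple has a point in a cell with $\lambda_i\leq\epsilon\Lambda<\gamma_i$. By \eqref{near} and the identity $V=\int\Delta\,d\mm$ for $F_\times$,
\[
V_\times\leq C\epsilon\Lambda\sum_{\gamma_i>\epsilon\Lambda}\gamma_i^{2k-2}=C\zeta(\epsilon)\Lambda^{2k-1}=o(\Lambda^{2k-1}).
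\]
Apply \eqref{janson} to $F_\times$, and also \eqref{crude} with $\tau=K\Lambda^{1-k}$ and $K$ arbitrarily large. For every fixed $\delta>0$ this gives
\begin{equation}\label{cross}
\Lambda^{-1}\log\P(|F_\times-M_\times|\geq\delta r)\to-\infty.
\end{equation}

\smallskip
\emph{Step 3: the two main parts.} Let $u\asymp r$. We claim that for every fixed $K$,
\begin{equation}\label{partW}
\min\{-\log\P(F_W\geq M_W+u),K\Lambda\}=\min\Big\{\frac{u^2}{2V_W},K\Lambda\Big\}+o(\Lambda).
\end{equation}
This is trivial if $\mu(W)=0$, with $u^2/0=\infty$. Otherwise $\Lambda_W\leq\chi\epsilon\Lambda$, so part (i) applies to $F_W$, and the clique cost $u^{1/k}L_W$ is of larger order than $\Lambda$. If $u^2/V_W=O(\Lambda)$, then $u=o(V_W)$ and $\Psi_W\sim b_W^*(u)\sim u^2/(2V_W)$. If $u^2/(V_W\Lambda)\to\infty$, then $I_W(u)/\Lambda\to\infty$. This proves \eqref{partW}.

Next, let $s\asymp r$. We claim that
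\begin{equation}\label{partU}
-\log\P(F_U\geq M_U+s)=\Phi_U(s)+o(\Lambda).
\end{equation}
Note that $\Phi_U(s)=O(\Lambda)$.

For the inequality ``$\leq$'', fix $\delta>0$ and take a near-minimiser $\nu\geq\mu_U$ for $\Phi_U((1+\delta)s)$. Under the Poisson law with intensity $\nu$, the variance of $F_U$ is at most $\Lambda^{2k-1+o(1)}=o(r^2)$, by \eqref{orders} and \eqref{entcells}. So the event in \eqref{partU} has probability $1-o(1)$ under that law. The relative entropy of the two Poisson laws is $\Ent_U(\nu)$. By the data processing inequality, the left side of \eqref{partU} is at most $(1+o(1))(\Ent_U(\nu)+\log2)$. Let $\delta\to0$.

For the inequality ``$\geq$'', Lemma \ref{heavy} with $T=\lceil K\Lambda\rceil$ and $K$ large lets us assume that $\eta(U)\leq\Lambda^{1+o(1)}$. The event also forces $\eta(U)\geq s^{1/k}$. For $n$ in this range put
\[
p_n=\P(F_U\geq M_U+s\mid\eta(U)=n).
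\]
It suffices to show that $p_n\P(\eta(U)=n)\leq\exp(-\Phi_U(s)+o(\Lambda))$ uniformly in $n$. This is clear if $p_n<\exp(-n^{5/4})$. Otherwise apply Lemma \ref{pin} with $\pi=\mu_U/\mu(U)$ and put $\nu=n\pi'$. Then
\[
F[\nu]\geq M_U+s-Cn^{k-1/16}=M_U+s-o(r).
\]
Since $\P(\eta(U)=n)\leq\exp(-\mu(U)\phi(n/\mu(U)))$, we also have
\begin{align*}
\Ent_U(\nu)&=n\KL(\pi'|\pi)+\mu(U)\phi(n/\mu(U))\\
&\leq-(1+o(1))\log\big(p_n\P(\eta(U)=n)\big).
\end{align*}
The scaling property of $\Phi_U$ now gives \eqref{partU}.

\smallskip
\emph{Step 4: combining the parts.} Put
\[
\Psi_\circ(v)=\inf_{0\leq s\leq v}\Big\{\Phi_U(s)+\frac{(v-s)^2}{2V_W}\Big\},
\]
with $0/0=0$. Then $\Psi_\circ(r)=O(\Lambda)$, and $\Psi_\circ(av)\leq a^2\Psi_\circ(v)$ for $a\geq1$. We show that
\begin{equation}\label{comb}
-\log\P(F\geq M+r)=\Psi_\circ(r)+o(\Lambda).
\end{equation}

Fix $n\geq3$, and let $s_j=jr/n$ and $u_j=(n-2-j)r/n$ as before. Suppose that $F\geq M+r$ and $F_\times-M_\times\leq r/n$. Then for some $j\in\{0,\dots,n-2\}$ we have $F_U-M_U\geq s_j$ and $F_W-M_W\geq u_j$, where a condition with right side $0$ is omitted. The variables $F_U$ and $F_W$ are independent. So \eqref{cross}, \eqref{partW} and \eqref{partU} give ``$\geq$'' in \eqref{comb} after letting $n\to\infty$.

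Conversely, fix $\delta>0$ and take a near-optimal splitting $s+u=(1+3\delta)r$ in $\Psi_\circ((1+3\delta)r)$. Then
\begin{align*}
\P(F_U-M_U\geq s-\delta r)&\geq e^{-\Phi_U(s)-o(\Lambda)},\\
\P(F_W-M_W\geq u-\delta r)&\geq e^{-u^2/(2V_W)-o(\Lambda)}.
\end{align*}
Each bound follows from Step 3 if the variable $s$ or $u$ in it is at least $\delta r/2$, and from Chebyshev's inequality otherwise. Together with $F_\times-M_\times\geq-\delta r$, these two events imply $F\geq M+r$. Using \eqref{cross} and letting $\delta\to0$ proves \eqref{comb}.

\smallskip
\emph{Step 5: $\Psi_\circ(r)=\Psi_*+o(\Lambda)$.} Let $g_W$ and $g_\times$ be the functions $g_1$ belonging to $F_W$ and $F_\times$, with $g_W=0$ on $U$. By \eqref{orders}, and because $g_n$ is unaffected by $U$ outside the $\Lambda^{o(1)}$ cells neighbouring $U$,
\begin{equation}\label{higher}
0\leq(V-V_1)-(V_W-V_{1,W})\leq\Lambda^{2k-2+o(1)}.
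\end{equation}

Let $\nu_U\geq\mu_U$ be admissible for $\Phi_U(s)$, and put $\tau=(r-s)/V_W$. The measure $\nu=\nu_U+(1+\tau g_W)\mu_W$ satisfies
\[
F[\nu]\geq M+s+\tau V_{1,W},\qquad\Ent(\nu)\leq\Ent_U(\nu_U)+\tau^2V_{1,W}/2.
\]
The remaining deviation is $\tau(V_W-V_{1,W})$. By \eqref{higher} it costs at most $\tau^2(V_W-V_{1,W})/2$ in $\Psi_*$. Hence $\Psi_*\leq\Psi_\circ(r)$.

For the converse, choose $\nu=\mu+\xi\geq\mu$ and $u\geq0$ with
\[
F[\nu]\geq M+r-u,\qquad\Ent(\nu)+\frac{u^2}{2(V-V_1)}\leq\Psi_*+1=O(\Lambda).
\]
Put $\xi_i=\xi(Q_i)$. By \eqref{entcells}, $\sum_i\xi_i^2=O(\Lambda^2)$ and $\sum_{Q_i\subseteq W}\xi_i^2=o(\Lambda^2)$.

Expand $F_W[\nu]+F_\times[\nu]$ in powers of $\xi$. Every term has an integration variable in $W$. Consider a term with at least two factors $\xi$. If one of its $\xi$-variables lies in $W$, it is
\[
O\Big(\Lambda^{k-2}\sum_{Q_i\subseteq W}\sum_{j\sim i}\xi_i\xi_j\Big)=o(r)
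\]
by the Cauchy--Schwarz inequality. Otherwise a $\mu$-variable lies in $W$, and the term is $O(\epsilon\Lambda^{k-2}\sum_i\xi_i^2)=o(r)$. With $s=F_U[\nu]-M_U$ and $v=r-s$, it follows that
\[
v\leq u+\int g_W\,d\xi+\int g_\times\,d\xi+o(r).
\]

We now use Young's inequality $a(h-1)\leq\phi(h)+e^a-1-a$ with $h=d\nu/d\mu$. Let $K$ be fixed and $0\leq\tau\leq K\Lambda^{1-k}$.

For $a=\tau g_\times$, which is bounded in terms of $K$, we get $\tau\int g_\times d\xi\leq\Ent(\nu)+C_K\tau^2V_\times$. As $K$ is arbitrary, $\int g_\times d\xi=o(r)$.

For $a=\tau g_W$, which tends to $0$ uniformly, we get
\[
\tau\int g_W\,d\xi\leq\Ent_W(\nu)+\tau^2V_{1,W}/2+o(\Lambda).
\]
Finally, $\tau u\leq u^2/(2(V-V_1))+\tau^2(V-V_1)/2$. With \eqref{higher} we conclude that
\begin{equation}\label{dual}
\tau v-\frac{\tau^2V_W}2\leq\Ent_W(\nu)+\frac{u^2}{2(V-V_1)}+o(\Lambda).
\end{equation}

Pass to a subsequence. If $v\leq o(r)$, then $\Psi_\circ(r)\leq(1+o(1))\Ent_U(\nu)\leq\Psi_*+o(\Lambda)$. Otherwise $v\asymp r$. In that case $v/V_W\leq K\Lambda^{1-k}$ for some fixed $K$. Indeed, if not, the left side of \eqref{dual} at $\tau=K\Lambda^{1-k}$ is at least $Kv\Lambda^{1-k}/2$, which exceeds the right side for large $K$. So we may take $\tau=v/V_W$ in \eqref{dual}, and
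\[
\Psi_\circ(r)\leq\Ent_U(\nu)+\frac{v^2}{2V_W}\leq\Psi_*+o(\Lambda).
\]
Together with \eqref{comb}, this completes the proof.\qed

\subsection*{Proof of Theorem \ref{upper}}
Write $P(r)=\P(F\geq M+r)$. If the upper bound fails, there is a sequence of models and deviations with $-\log P(r)/I(r)\to0$. After passing to a subsequence, one of three cases occurs.
\begin{itemize}
\item $I$ is bounded. Cantelli's inequality gives $-\log P(r)\geq\log(1+r^2/V)\geq\log(1+I)$.
\item $I\to\infty$ and $r$ is bounded. Then $r/M\to\infty$ and $I=O(\log(1+r/M))$. Markov's inequality gives $-\log P(r)\geq\log(1+r/M)$.
\item $I\to\infty$ and $r\to\infty$. Theorem \ref{sharp} applies to a further subsequence.
\end{itemize}
Each case is a contradiction.

If the lower bound fails, there is a sequence with $r\geq1$ and $-\log P(r)/(1+I(r))\to\infty$. Increasing $r$ where necessary, we may assume that $I(r)\geq1$. Then $a=-\log P(r)/I(r)\to\infty$. Put $r'=a^{1/4}r$. By the definition of $I$,
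\[
a^{1/(4k)}I(r)\leq I(r')\leq a^{1/2}I(r).
\]
So Theorem \ref{sharp} applies to $r'$ along a subsequence. It gives $aI(r)\leq-\log P(r')=O(a^{1/2}I(r))$, a contradiction.\qed

\subsection*{Proof of Corollaries \ref{corLD} and \ref{corSL}}
For $k\leq j\leq2k-1$ we have $\sum_i\lambda_i^j\asymp t^j\rho_t^{d(j-1)}$. The upper bound is Jensen's inequality on each cell. The lower bound is Jensen's inequality over the $O(\rho_t^{-d})$ cells that meet a fixed ball of positive mass. Similarly $\Lambda\asymp t\rho_t^d$. By \eqref{orders},
\[
M\asymp\Lambda^k\rho_t^{-d},\qquad V\asymp M(1+\Lambda^{k-1}),\qquad M^2/V\asymp\min(M,t).
\]
In particular $V/\Lambda^{2k-1}\to\infty$. So $w$ has no bounded subsequence, and \eqref{mainformula} holds.

Now let $r=\delta\E N_t\to\infty$. Then $L=\frac dk\log(1/\rho_t)+O(1)$. For fixed $\epsilon>0$ we have $b_0^*(\epsilon M)\geq b^*(\epsilon M)\asymp\min(M,t)$. Moreover $t/(M^{1/k}L)\to\infty$, because $M^{1/k}\asymp t\rho_t^{d(k-1)/k}$.

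If $M^{1-1/k}/L\to\infty$, the minima formed with $b^*$ and with $b_0^*$ are therefore both asymptotic to their value at $x=\delta$. If $M^{1-1/k}/L$ is bounded, then $\Lambda\to0$ and $V'=o(V_k)$. Hence $b_0\leq b\leq(1+o(1))b_0$, and $b^*\sim b_0^*$ uniformly. Passing to subsequences proves Corollary \ref{corLD}.

By Theorem \ref{main}, the probability $\P(|N_t-\E N_t|\geq\delta\E N_t)$ is at most $2e^{-x_t}$, where $x_t\asymp\min(M,t,M^{1/k}L)$. If $\rho_t^d\leq t^{-1/2}$, then $\log t=O(L)$. Otherwise $t^{1/2}=O(M^{1/k})$. So $M/\log t\to\infty$ implies $x_t/\log t\to\infty$, and the Borel--Cantelli lemma gives Corollary \ref{corSL}.\qed

\end{document}
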